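\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qq}{{\bf Q}}
\newcommand{\rr}{{\bf R}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\oo}{{\cal O}}
\newcommand{\ii}{{\cal I}}
\newcommand{\jj}{{\cal J}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\BB}{{\bf B}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Bs}{{\rm Bs}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\red}{{\rm red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\setcounter{section}{-1}
\title{Base loci of nef real divisors are finitely determined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a projective scheme over a field $k$ and let $L$ be a nef line bundle
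on $X$. The subvarieties on which $L$ is not big fill out a closed subset
$\EE(L)$. In positive characteristic, Keel \cite{K} showed that $L$ is
semi-ample as soon as its restriction to $\EE(L)$ is. This is false in
characteristic zero, but Birkar \cite{B} proved that it holds over every field
once $\EE(L)$ is given a suitable non-reduced structure. He asked whether the
same is true for divisors with real coefficients \cite[\S 1]{B}. In this paper
we answer his question affirmatively. We show, more precisely, that the whole
stable base locus of a nef real divisor can be computed on a finite thickening
of $\EE(L)$, and that one thickening serves for all nearby nef classes.

\medskip

We first fix the definitions and recall the results of \cite{B}. By a {\em real
divisor} on $X$ we mean an element of $\Pic(X)_\rr=\Pic(X)\otimes\rr$, or
equivalently an $\rr$--Cartier divisor up to $\rr$--linear equivalence. It is
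{\em semi-ample} if it is the pull-back of an ample real divisor under a
morphism of projective schemes.

\begin{definition}\label{def1}
Let $D$ be a real divisor on $X$. A point $x\in X$ lies outside the stable base
locus $\BB(D)$ if one can write
$$
D=a_1M_1+\cdots+a_sM_s
$$
with real numbers $a_i\geq 0$ and line bundles $M_i$, each of which has a
section that does not vanish at $x$.
\end{definition}
The set $\BB(D)$ is closed, and for a line bundle it is the usual stable base
locus. On a normal variety it is the intersection of the supports of the
effective $\rr$--divisors which are $\rr$--linearly equivalent to $D$. We will
check in Corollary \ref{empty} that $D$ is semi-ample exactly when $\BB(D)$ is
empty. For closed subschemes $Z\subset Z'\subset X$, restriction of sections
gives
\begin{equation}\label{mono}
\BB(D|_Z)\subset\BB(D|_{Z'})\subset\BB(D).
\end{equation}

\begin{definition}
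The exceptional locus $\EE(L)$ of a nef real divisor $L$ is the union of the
positive dimensional subvarieties $V\subset X$ for which $L|_V$ is not big.
\end{definition}
The following description of $\EE(L)$ is due to Nakamaye \cite{N1} for line
bundles on smooth varieties in characteristic zero, to Cascini, McKernan and
Musta\c{t}\u{a} \cite{CMM} for line bundles in positive characteristic, and to
Birkar \cite{B} in general. In particular it shows that $\EE(L)$ is closed.

\begin{theorem}[Birkar]\label{null}
Let $L=\sum t_iA_i$ be a nef real divisor on a projective scheme over a field,
where the $A_i$ are very ample line bundles and $t_i\in\rr$. If $H$ is a very
ample line bundle, then for all sufficiently divisible $m>0$
$$
\EE(L)=\Bs\Big(\sum\lfloor mt_i\rfloor A_i-H\Big).
$$
\end{theorem}

The semi-ampleness criterion of \cite{B}, on the other hand, is proved there
only for rational coefficients.

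\begin{theorem}[Birkar]\label{rat}
Let $L$ be a nef $\qq$--Cartier divisor on a projective scheme $X$ over a field.
There is a closed subscheme $Z\subset X$ with $Z_\red=\EE(L)$ such that $L$ is
semi-ample if and only if $L|_Z$ is semi-ample.
\end{theorem}

For line bundles, Keel's criterion has since been carried over to mixed
characteristic by Witaszek \cite{W}; see also \cite{S}. Our main theorem removes
the rationality assumption from Theorem \ref{rat}.

\begin{theorem}\label{main}
Let $L$ be a nef real divisor on a projective scheme $X$ over a field. There are
a closed subscheme $Z\subset X$ with $Z_\red=\EE(L)$, and an open cone
$U\subset N^1(X)_\rr$ containing the class of $L$, such that
$$
\BB(D)=\BB(D|_Z)
$$
for every nef real divisor $D$ whose class lies in $U$. In particular, $L$ is
semi-ample if and only if $L|_Z$ is semi-ample.
\end{theorem}

No assumption is made on the field or on the singularities of $X$, which may be
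reducible and non-reduced.

For a single nef line bundle $L$, the equality $\BB(L)=\BB(L|_Z)$ already comes
out of the proof of Theorem \ref{rat}, where sections of large multiples of $L$
are lifted to $X$. A real divisor has no sections to lift. One can write it as a
positive combination of nearby line bundles, but these need not be nef: they
cannot all be nef if $L$ spans an irrational extremal ray of the nef cone.
Without nefness no finite thickening need detect the base locus, as an example
in \S 2 shows. We therefore avoid taking multiples of any one approximation. We
use instead line bundles which lie far out along the ray of $L$ and within a
fixed small distance of it. Fujita's vanishing theorem lifts their sections from
one fixed subscheme, and Kronecker's theorem supplies enough of them to
recover $L$.

\medskip

The paper is organized as follows. Theorem \ref{main} is proved in \S 1. Lifting
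sections from thickenings of the base scheme of a slightly less positive
divisor, by passing to the blow-up of that scheme, is a technique of Nakamaye
\cite[\S 1]{N2}. The use of Fujita vanishing on arbitrary projective schemes
follows \cite{B}. Diophantine approximation of real divisors goes back to
Shokurov, and Lemma \ref{kron} is a form of \cite[Lemma 3.7.7]{BCHM}. In \S 2 we
deduce Keel's theorem, together with its refinement to base loci, for real
divisors. We also bound the order of the thickening on smooth complex varieties
and determine what remains true when $L$ is not nef.

\medskip
\noindent{\em Notation and Conventions}
\begin{itemize}
\item Tensor products of line bundles are written additively. For a line bundle
$M$, the set of common zeroes of its sections is $\Bs(M)$.
\item $Z(\ii)$ is the closed subscheme defined by an ideal sheaf $\ii$. Closed
subsets carry the reduced structure.
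\item A real divisor is ample if it is a positive combination of ample line
bundles. We use freely that ampleness is an open condition on the class in
$N^1(X)_\rr$, and that the sum of an ample and a nef divisor is ample
\cite[\S\S 1.3, 1.4]{L}.
\item Definition \ref{def1} is also applied to the formal completion of $X$
along a closed subset.
\item For $v\in\rr^\rho$ we put $|v|=\max_i|v_i|$.
\end{itemize}

\section{Finite determinacy of base loci}

Fix a very ample line bundle $A$ and apply Theorem \ref{null} with $H=2A$. We
obtain an integer $m>0$ and a line bundle $G=\sum\lfloor mt_i\rfloor A_i-2A$
such that
$$
\Bs(G)=\EE(L)\qquad\mbox{and}\qquad mL-G-A\ \mbox{ is ample}.
$$
Let $\bb\subset\oo_X$ be the base ideal of $G$ and put $Z_r=Z(\bb^r)$ for
$r\geq1$. Define
\begin{equation}\label{cone}
U=\{D\in N^1(X)_\rr:\ cD-G-A\mbox{ is ample for some }c>0\}.
\end{equation}
This is an open cone containing the class of $L$. If the class of a real divisor
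$D$ lies in $U$, then some $cD$ with $c>0$ is the sum of $G$ and a positive
combination of very ample line bundles. Hence
\begin{equation}\label{inside}
\BB(D)\subset\Bs(G).
\end{equation}

The proof of Theorem \ref{main} rests on three lemmas. None of them involves the
nefness of $L$.

\begin{lemma}\label{lift}
For any line bundle $G$ with base ideal $\bb$ and any ample line bundle $A$,
there is an integer $r_0\geq1$ with the following property. If $r\geq r_0$ and
$M$ is a line bundle such that $M-r(G+A)$ is nef, then the restriction map
$$
H^0(X,M)\longrightarrow H^0(Z_r,M|_{Z_r})
$$
is surjective.
\end{lemma}

The point is that $r_0$ does not depend on $M$. The next lemma converts a
statement about a real divisor on a subscheme into one about line bundles which
are defined on all of $X$.

\begin{lemma}\label{hull}
Let $T$ be a closed subscheme of $X$, or the formal completion of $X$ along a
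closed subset. Let $D\neq0$ be a real divisor on $X$ and let
$\Omega\subset N^1(X)_\rr$ be an open cone containing its class. Then
$$
D=a_1M_1+\cdots+a_\rho M_\rho,
$$
where the $a_i$ are positive and linearly independent over $\qq$, and the $M_i$
are line bundles on $X$ with classes in $\Omega$ satisfying
$$
\Bs(M_i|_T)\subset\BB(D|_T).
$$
\end{lemma}

\begin{corollary}\label{empty}
A real divisor $D$ on a projective scheme is semi-ample if and only if
$\BB(D)=\emptyset$.
\end{corollary}

The bundles $M_i$ of Lemma \ref{hull} may fail to be nef, and then Lemma
\ref{lift}, with $r$ fixed, says nothing about their large multiples. The last
lemma selects combinations of them to which it does apply.

\begin{lemma}\label{kron}
Let $a\in\rr^\rho$ have coordinates which are linearly independent over $\qq$,
and let $\epsilon,t_0>0$. There are vectors
$q^{(0)},\ldots,q^{(\rho)}\in\zz^\rho$ and real numbers
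$\tau_0,\ldots,\tau_\rho\geq t_0$ such that $|q^{(j)}-\tau_ja|<\epsilon$ for all
$j$, and such that $a$ is a combination of the $q^{(j)}$ with positive
coefficients.
\end{lemma}

\medskip
\noindent{\bf Proof of Theorem \ref{main}}\quad
Fix $r\geq r_0$ as in Lemma \ref{lift}, let $Z=Z_r$, and let $U$ be the cone
(\ref{cone}). The only properties of $Z$ that we will use are that
$Z_\red=\Bs(G)$ and that
\begin{equation}\label{onto}
H^0(X,M)\to H^0(Z,M|_Z)\ \mbox{ is onto whenever $M-r(G+A)$ is ample.}
\end{equation}

Let $D$ be a nef real divisor with class in $U$. If $D=0$ both base loci are
empty, so assume $D\neq0$. By (\ref{mono}) and (\ref{inside}) we have
$\BB(D|_Z)\subset\BB(D)\subset Z$. It therefore suffices to take a point
$x\in Z$ outside $\BB(D|_Z)$ and to show that $x\notin\BB(D)$.

By Lemma \ref{hull} with $T=Z$, we can write $D=\sum_{i=1}^\rho a_iM_i$, where
the $a_i$ are positive and linearly independent over $\qq$, and where there are
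sections
$$
s_i\in H^0(Z,M_i|_Z),\qquad s_i(x)\neq0.
$$
Choose $c>0$ so that $cD-G-A$ is ample, and then $\epsilon>0$ so that
\begin{equation}\label{margin}
r(cD-G-A)+\sum_{i=1}^\rho e_iM_i\ \mbox{ is ample for all $e\in\rr^\rho$ with
$|e|<\epsilon$.}
\end{equation}
Finally choose $t_0\geq rc$ so that $t_0a_i\geq\epsilon$ for every $i$.

Suppose $q\in\zz^\rho$ and $\tau\geq t_0$ satisfy $|q-\tau a|<\epsilon$, and
consider the line bundle $M(q)=\sum q_iM_i$. All the $q_i$ are positive, so
$$
s_1^{q_1}\cdots s_\rho^{q_\rho}\in H^0(Z,M(q)|_Z)
$$
is a section which does not vanish at $x$. Moreover
$$
M(q)-r(G+A)=(\tau-rc)D+\Big(r(cD-G-A)+\sum_{i=1}^\rho(q_i-\tau a_i)M_i\Big).
$$
The first term on the right is nef, since $D$ is nef and $\tau\geq rc$. The
second is ample by (\ref{margin}). By (\ref{onto}) our section lifts to $X$, and
so $x\notin\Bs(M(q))$.

This applies to each of the vectors $q^{(j)}$ furnished by Lemma \ref{kron}.
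Writing $a=\sum_j\mu_jq^{(j)}$ with $\mu_j>0$, we obtain
$$
D=\sum_{j=0}^{\rho}\mu_j\,M(q^{(j)})\qquad\mbox{in }\Pic(X)_\rr .
$$
Thus $x\notin\BB(D)$, which proves that $\BB(D)=\BB(D|_Z)$. The last assertion
of the theorem follows by applying Corollary \ref{empty} on $X$ and on $Z$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lift}}\quad
If $\bb$ is nilpotent then $Z_r=X$ for large $r$ and there is nothing to prove.
Otherwise consider the blow-up of $\bb$, written as
$$
\pi:X'={\bf Proj}\bigoplus_{r\geq0}\bb^r\otimes G^{\otimes r}\longrightarrow X,
$$
and let $P=\oo_{X'}(1)$. A basis of $H^0(X,G)$ generates $\bb\otimes G$. It
therefore embeds $X'$ as a closed subscheme of some $X\times{\bf P}^N$, with $P$
the restriction of $\oo_{{\bf P}^N}(1)$. In particular $P+\pi^*A$ is ample on
$X'$.

By Serre's theorems for the projective morphism $\pi$, we have for all large $r$
\begin{equation}\label{push}
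\pi_*P^{\otimes r}=\bb^r\otimes G^{\otimes r},\qquad
R^i\pi_*P^{\otimes r}=0\quad(i>0).
\end{equation}
Fujita's vanishing theorem (\cite{F}, \cite[Theorem 1.4.35]{L}) states that if
$H$ is an ample line bundle on a projective scheme $Y$ over a field, then there
is an $r_1$ such that $H^i(Y,rH+Q)=0$ for all $i>0$, all $r\geq r_1$ and all nef
line bundles $Q$. Apply it to $Y=X'$ and $H=P+\pi^*A$, and choose $r_0\geq r_1$
so that (\ref{push}) holds for $r\geq r_0$.

Now let $r\geq r_0$ and let $M-r(G+A)$ be nef. Its pull-back $Q$ to $X'$ is nef,
and
$$
rH+Q=rP+\pi^*(M-rG).
$$
By (\ref{push}), the projection formula and the Leray spectral sequence,
$$
H^1(X,\bb^r\otimes M)=H^1(X',rH+Q)=0.
$$
The lemma now follows from the exact sequence
$0\to\bb^r\otimes M\to M\to M|_{Z_r}\to0$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{hull}}\quad
Write $D=\sum_{i=1}^\rho w_iL_i$ with line bundles $L_i$ and with $\rho$ as
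small as possible. The $w_i$ are linearly independent over $\qq$, since a
rational relation among them would allow us to shorten the sum. For
$v\in\rr^\rho$ put $L(v)=\sum v_iL_i$, so that $D=L(w)$.

The open set $T\setminus\BB(D|_T)$ is quasi-compact. By Definition \ref{def1}
there are therefore finitely many finite sets $S_1,\ldots,S_h$ of line bundles
on $T$ with the following two properties:
\begin{itemize}
\item $D|_T$ lies in the convex cone $\sigma_l\subset\Pic(T)_\rr$ generated by
$S_l$, for every $l$;
\item for each $x\in T\setminus\BB(D|_T)$ there is an $l$ such that every member
of $S_l$ has a section which does not vanish at $x$.
\end{itemize}
The map $v\mapsto L(v)|_T$ is linear and defined over $\qq$. Hence
$$
\Sigma=\{v\in\rr^\rho:\ L(v)|_T\in\sigma_l\mbox{ for all }l\}
$$
is defined by finitely many inequalities $\ell(v)\geq0$, where the $\ell$ are
non-zero linear forms with rational coefficients. The point $w$ lies in
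$\Sigma$, and no such form vanishes at $w$. Thus $w$ is an interior point
of $\Sigma$.

Let $W\subset\Sigma$ be an open neighborhood of $w$ so small that the class of
$L(v)$ lies in $\Omega$ for all $v\in W$. Choose a basis
$v^{(1)},\ldots,v^{(\rho)}$ of $\rr^\rho$ inside $W$ in which all coordinates of
$w$ are positive. This is an open condition on the basis, so we may take the
$v^{(i)}$ rational. The coordinates of $w$ in this basis are again linearly
independent over $\qq$.

Each $L(v^{(i)})|_T$ is a rational point of $\sigma_l$, and so it is a
combination of the members of $S_l$ with non-negative rational coefficients.
After clearing denominators and killing torsion, we find an integer $n_i>0$ such
that $n_iv^{(i)}$ is integral and such that, for every $l$, the line bundle
$M_i=L(n_iv^{(i)})$ restricts on $T$ to a tensor product of non-negative powers
of members of $S_l$. The second property of the sets $S_l$ then gives
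$\Bs(M_i|_T)\subset\BB(D|_T)$. We take $a_i$ to be the $i$--th coordinate of $w$
in the basis $(v^{(i)})$, divided by $n_i$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{empty}}\quad
An ample real divisor is a positive combination of very ample line bundles, so
any pull-back of it has empty stable base locus. Conversely, suppose
$\BB(D)=\emptyset$. The case $D=0$ is trivial. Otherwise Lemma \ref{hull} with
$T=X$ gives $D=\sum a_iM_i$ with $a_i>0$ and each $M_i$ globally generated. The
$M_i$ define a morphism from $X$ to a product of projective spaces, and $D$ is
the pull-back of the ample real divisor of multidegree $(a_1,\ldots,a_\rho)$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{kron}}\quad
By Kronecker's theorem the half-line $\{\tau a:\tau\geq t_0\}$ has dense image
in $\rr^\rho/\zz^\rho$. In other words, the vectors $q-\tau a$ with
$q\in\zz^\rho$ and $\tau\geq t_0$ are dense in $\rr^\rho$. We can therefore
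choose $\rho+1$ of them, say $q^{(j)}-\tau_ja$, of norm less than $\epsilon$,
which are the vertices of a simplex containing the origin in its interior. Then
$\sum_j\lambda_j(q^{(j)}-\tau_ja)=0$ for some $\lambda_j>0$, and hence
$$
a=\Big(\sum_j\lambda_j\tau_j\Big)^{-1}\sum_j\lambda_jq^{(j)}.
$$
This proves Lemma \ref{kron} and completes the proof of Theorem \ref{main}.
\hfill$\Box$

\section{A theorem of Keel}

In positive characteristic the thickening can be dispensed with. For line
bundles the following criterion for semi-ampleness is Keel's \cite{K}; see also
\cite{CMM}.

\begin{theorem}\label{keel}
Let $L$ be a nef real divisor on a projective scheme over a field of
characteristic $p>0$. Then
$$
\BB(L)=\BB(L|_{\EE(L)}).
$$
In particular, $L$ is semi-ample if and only if $L|_{\EE(L)}$ is semi-ample.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{keel}}\quad
We may assume $L\neq0$. Put $Y=\EE(L)$ and let $Z$ be as in Theorem \ref{main}.
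By Lemma \ref{hull} we have $L=\sum a_iM_i$ with $a_i>0$ and
$\Bs(M_i|_Y)\subset\BB(L|_Y)$. Choose $e$ so that the $p^e$--th power of the
nilradical of $\oo_Z$ is zero. A section of $M_i|_Y$ lifts locally to $Z$, and
any two local lifts have the same $p^e$--th power. These powers glue to a section
of $p^eM_i|_Z$ with the same zero set. It follows that
$\BB(L|_Z)\subset\BB(L|_Y)$, and we conclude by Theorem \ref{main} and
(\ref{mono}).
\hfill$\Box$

\medskip

Over $\overline{\bf F}_p$ every numerically trivial line bundle on a projective
scheme is torsion, so every numerically trivial real divisor is zero. Theorem
\ref{keel} then shows that a nef real divisor $L$ is semi-ample whenever it is
numerically trivial on $\EE(L)$, for example when $\dim\EE(L)\leq1$.

In characteristic zero the order of the thickening cannot be bounded in terms of
the dimension. Let $C$ be a smooth complex curve of genus at least two, let
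$\Delta\subset C\times C$ be the diagonal, and let $L={\rm pr}_2^*K_C+\Delta$.
Keel \cite[\S 3]{K} showed that $L$ is nef and big but not semi-ample. Here
$\EE(L)=\Delta$, and $L|_\Delta$ is trivial by adjunction. For any $r$,
Kawamata's covering construction \cite[Proposition 4.1.12]{L} gives a finite
surjective morphism $f:Y\to C\times C$, with $Y$ smooth, such that
$f^*\Delta=r\Gamma$ for a smooth divisor $\Gamma$. Then $\EE(f^*L)=\Gamma$ and
$f^*L$ is trivial on $r\Gamma$. Yet $f^*L$ is not semi-ample, since otherwise
taking norms of sections would show that $L$ is. On smooth varieties one does
have the following explicit bound.

\begin{proposition}\label{eff}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $G$,
$A$, $\bb$ and $U$ be as at the beginning of \S 1. Theorem \ref{main} holds with
$Z=Z(\bb^r)$ for any integer $r\geq n$ such that $rA-K_X$ is nef.
\end{proposition}

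\noindent{\bf Proof of Proposition \ref{eff}}\quad
We may assume $\bb\neq0$. Let $\jj=\jj(\bb^r)$ be the multiplier ideal. We have
$\bb^r\subset\jj\subset\bb$, the second inclusion by Skoda's theorem
\cite[Theorem 9.6.21]{L}, since $r\geq n$. As $\bb\otimes G$ is globally
generated, Nadel's theorem \cite[Corollary 9.4.15]{L} gives
$H^1(X,\jj\otimes M)=0$ whenever $M-K_X-rG$ is ample. This is the case if
$M-r(G+A)$ is ample. Thus $Z(\jj)$ has support $\Bs(G)$ and satisfies
(\ref{onto}), so the proof of Theorem \ref{main} applies to it. By (\ref{mono})
the conclusion also holds for the larger subscheme $Z(\bb^r)$.
\hfill$\Box$

\medskip

We next show that nefness cannot be omitted from Theorem \ref{main}. For an
arbitrary real divisor $D$, the role of $\EE(L)$ is played by the augmented base
locus $\BB_+(D)$ of \cite{ELMNP}. It is the smallest of the sets $\Bs(G)$, where
$G$ runs over the line bundles such that $cD-G$ is ample for some $c>0$.

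Let $X$ be obtained by blowing up a point of ${\bf P}^2$ and then a point of the
exceptional curve. Let $H$ be the pull-back of a line, and let $C_1$ and $C_2$ be
the contracted curves, with $C_1^2=-2$, $C_2^2=-1$ and $C_1\cdot C_2=1$. The
divisor
$$
D=H+C_1+3C_2
$$
has $\BB(D)=\BB_+(D)=C_1\cup C_2$ and $D\cdot C_1=1$. Let $Z$ be any closed
subscheme with support $C_1\cup C_2$. A high power $\ii\subset\oo_Z$ of the ideal
of $C_2$ is supported on $C_1$, where $D$ is ample. Hence
$\ii\otimes\oo_Z(mD)$ is globally generated for large $m$. Since $\ii=\oo_Z$ away
from $C_2$, we get $\BB(D|_Z)\subset C_2$. So no finite thickening of $\BB_+(D)$
detects $\BB(D)$. The formal completion, however, always does.

\begin{theorem}\label{formal}
Let $D$ be any real divisor on a projective scheme $X$ over a field, and let
$\widehat X$ be the formal completion of $X$ along $\BB_+(D)$. Then
$\BB(D)=\BB(D|_{\widehat X})$.
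\end{theorem}

\noindent{\bf Proof of Theorem \ref{formal}}\quad
We may assume $D\neq0$. Choose $G$ and $c>0$ with $\Bs(G)=\BB_+(D)$ and $cD-G$
ample, and fix a very ample line bundle $A$. After multiplying $G$ and $c$ by a
large integer, we may assume that $cD-G-A$ is ample. This does not change
$\Bs(G)$, by the minimality of $\BB_+(D)$. The class of $D$ then lies in the cone
$U$ of (\ref{cone}), and
$$
\BB(D|_{\widehat X})\subset\BB(D)\subset\Bs(G).
$$

Let $x\in\Bs(G)$ lie outside $\BB(D|_{\widehat X})$. By Lemma \ref{hull} we have
$D=\sum a_iM_i$ with $a_i>0$, where each $M_i$ has class in $U$ and has a section
$s_i$ on $\widehat X$ which does not vanish at $x$. Choose rational numbers
$c_i>0$ with $c_iM_i-G-A$ ample, and an integer $r\geq r_0$ such that all the
$rc_i$ are integers. By Lemma \ref{lift}, the restriction of $s_i^{rc_i}$ to
$Z_r$ lifts to a section of $rc_iM_i$ on $X$. Hence $x\notin\BB(D)$.
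\hfill$\Box$

\medskip

We close with a question. Projectivity enters our argument twice, through the
choice of $G$ and through Fujita's theorem, while the equality in Theorem
\ref{main} makes sense without it.

\begin{question}
Let $L$ be a nef real divisor on a proper scheme $X$ over a field. Is there a
closed subscheme $Z$, supported on the closure of $\EE(L)$, such that
$\BB(L)=\BB(L|_Z)$?
\end{question}

\begin{thebibliography}{ELMNP}

\bibitem[B]{B} C. Birkar, The augmented base locus of real divisors over
arbitrary fields, {\em Math. Ann.} {\bf 368} (2017), 905--921; arXiv:1312.0239.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence
of minimal models for varieties of log general type, {\em J. Amer. Math. Soc.}
{\bf 23} (2010), 405--468.

\bibitem[CMM]{CMM} P. Cascini, J. McKernan and M. Musta\c{t}\u{a}, The augmented
base locus in positive characteristic, {\em Proc. Edinb. Math. Soc.} {\bf 57}
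(2014), 79--87.

\bibitem[ELMNP]{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and
M. Popa, Asymptotic invariants of base loci, {\em Ann. Inst. Fourier} {\bf 56}
(2006), 1701--1734.

\bibitem[F]{F} T. Fujita, Vanishing theorems for semipositive line bundles, in
{\em Algebraic Geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. {\bf 1016},
Springer, 1983, 519--528.

\bibitem[K]{K} S. Keel, Basepoint freeness for nef and big line bundles in
positive characteristic, {\em Ann. of Math.} {\bf 149} (1999), 253--286.

\bibitem[L]{L} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I, II},
Springer, 2004.

\bibitem[N1]{N1} M. Nakamaye, Stable base loci of linear series, {\em Math. Ann.}
{\bf 318} (2000), 837--847.

\bibitem[N2]{N2} M. Nakamaye, Base loci of linear series are numerically
determined, {\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 551--566.

\bibitem[S]{S} L. Stigant, The augmented base locus in mixed characteristic,
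arXiv:2103.11980.

\bibitem[W]{W} J. Witaszek, Keel's base point free theorem and quotients in mixed
characteristic, {\em Ann. of Math.} {\bf 195} (2022), 655--705.

\end{thebibliography}

\end{document}
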